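# Bardeen Black Holes of Arbitrary Mass in a Regularized 4D Lovelock Gravity with a Vector Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the spherically symmetric equations of $4D$ Lovelock gravity, to all orders in the curvature and with arbitrary matter, follow from a four-dimensional action whose field equations are of second order on every background. Beyond the Gauss–Bonnet order, the known regularizations achieve this for planar horizons but not for spherical ones. The action contains one timelike vector field, which we solve for in terms of the metric. The solution obeys a Birkhoff theorem under a nondegeneracy condition at a single point. The Bardeen black hole of $4D$ Einstein–Gauss–Bonnet (EGB) gravity then becomes a vacuum solution of one fixed theory for every positive mass, with metric and vector analytic across the horizons and the center. A second theory, coupled to Maxwell or nonlinear electrodynamics (NED), has regular metrics for all masses and magnetic charges. We also obtain the horizon structure, temperature and entropy.

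## 1. Introduction

In four dimensions, Lovelock's theorem leaves no higher-curvature correction to general relativity that uses only the metric and keeps the field equations of second order [1]. In $D>4$ such corrections exist, and their spherical black holes are governed by one polynomial $h$ [2]. Glavan and Lin [3] rescaled the Gauss–Bonnet (GB) coupling and took $D\to4$ in the equations. Applied to all Lovelock orders [4], this limit gives

$$
f(r)=1-r^2\psi,\qquad h(\psi)=\psi+\alpha\psi^2+\dots=\frac{2M}{r^3},\tag{1}
$$

where $f$ is the metric function. The limit does not by itself define a four-dimensional theory. At GB order, a Horndeski action with the same spherical solutions is known [5].

The Bardeen metric is a regular black hole that solves general relativity coupled to NED [6]. Kumar, Walia and Ghosh [7] obtained its counterpart in $4D$ EGB gravity, showed that it solves the Horndeski theory, and left the extension to $4D$ Lovelock gravity open. In their construction the mass enters the NED Lagrangian. For fixed couplings and charge, only one mass gives a regular center.

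This tuning disappears if $h$ is an infinite series that diverges at finite $\psi$. The mechanism was found in two-dimensional dilaton gravity [8], and realized in quasi-topological gravity for $D\ge5$ [9] and in non-polynomial gravity for $D=4$ [10]. These higher-curvature theories have equations of higher order away from special backgrounds. Other four-dimensional models with regular black holes of arbitrary mass [11] also lie outside the second-order class.

Attempts to obtain Equation (1) from a second-order theory have been stopped by the curvature of the horizon. The Horndeski limit of cubic Lovelock gravity preserves only the planar solution [12]. Fernandes [13] treated the whole Horndeski tower, found regular planar black holes, and posed the spherical case as an open problem. A vector–tensor tower based on Weyl geometry also has regular planar solutions, but its known spherical ones are singular [14]. A two-vector theory admits Hayward-type black holes when two integration constants are chosen opposite, so that divergent stresses cancel at the center [15]. Regular black holes with a static scalar have been excluded in broad classes of Horndeski theories [16].

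This paper solves the spherical problem with one vector field. We keep the coupling functions of Ref. [13], replace the scalar gradient by a vector, and add an optional constant that accommodates negative mass functions. The resulting theory differs from that of Ref. [14], which has no quintic term. Our main result is that its vector equation can be solved on a general spherically symmetric metric, static or not, and that the remaining equations are then exactly those of $4D$ Lovelock gravity. Metrics of the form (1) are known. What is new is the four-dimensional second-order theory that they solve.

The paper is organized as follows. Section 2 gives the theory, its solutions and their horizons. Section 3 treats the thermodynamics, and Section 4 discusses the results and their limits. The field equations are derived in Appendices A and B.

## 2. Bardeen Black Holes in 4D Lovelock Gravity: Exact Solutions and Horizons

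We consider the action

$$
\mathcal I=\int d^4x\sqrt{-g}\left[\frac{L}{16\pi}-\frac{\mathcal L(\mathcal F)}{4\pi}\right],\qquad \mathcal F=\tfrac14F_{\mu\nu}F^{\mu\nu},\tag{2}
$$

$$
L=G_2+G_3\sigma_1+G_4R+2G_{4X}\sigma_2+G_5G^{\mu\nu}\nabla_\mu W_\nu-G_{5X}\sigma_3 .\tag{3}
$$

Here $W^\mu$ is a timelike vector, the $G_i$ are functions of $X=-W_\mu W^\mu/2$, and $\sigma_k$ is the $k$-th elementary symmetric polynomial of the matrix $\nabla_\mu W^\nu$. This is a generalized Proca Lagrangian, whose field equations are of second order for any $G_i$ [17]. The NED may be replaced by any matter that does not couple to $W$.

Let $h$ be a smooth function on an interval, and let $\kappa\le0$ be a constant. With $\Psi=\kappa+2X$ and $h_j=d^jh/d\Psi^j$, we choose

$$
G_2=6(h-\Psi h_1)+16X^2h_2,\quad G_3=2h_1-8Xh_2+\kappa G_5,\quad G_4=h_1,\quad G_{5X}=\frac{2h_2}{X}.\tag{4}
$$

For $h=\Psi$ we recover general relativity. For $h=\Psi^n$ and $\kappa=0$,

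$$
\begin{aligned}
G_2&=2(n-1)(2n-3)(2X)^n,& G_3&=-2n(2n-3)(2X)^{n-1},\\
G_4&=n(2X)^{n-1},& G_{5X}&=4n(n-1)(2X)^{n-3}.
\end{aligned}\tag{5}
$$

On setting $W_\mu=-\partial_\mu\phi$, these give the regularized Lovelock Lagrangians of Ref. [13].

The general spherically symmetric metric reads

$$
ds^2=\gamma_{ab}dx^adx^b+r^2d\Omega^2,\qquad \psi\equiv\frac{1-(\nabla r)^2}{r^2}.\tag{6}
$$

We write $W=\chi u$ with $\chi=\sqrt{2X}>0$, and complete $u$ to an orthonormal frame $(u,n)$ of $\gamma_{ab}$. A dot and a prime denote derivatives along $u$ and $n$, and we define

$$
V=\dot r,\quad P=r',\quad \nabla_uu=a\,n,\quad \nabla_nu=K\,n,\quad r_{un}=V'-KP=\dot P-aV.\tag{7}
$$

The last quantity is the mixed component of $\nabla_a\nabla_br$. The two components of the vector equation are (Appendix B)

$$
(K-\chi)\,Y-2(P'+\kappa r)\,Z=0,\qquad \chi'\,Y+2(\chi r_{un}-V\chi')\,Z=0,\tag{8}
$$

where, with $w=-4h_2$ and $\nu=d(\chi w)/d\chi$,

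$$
Z=w\,(V-r\chi),\qquad Y=\nu\,(V-r\chi)^2+w\,(1-P^2-\kappa r^2).\tag{9}
$$

For the couplings (5), $\nu=(2n-3)w$. A scalar supplies only one function to make $Y$ vanish, so its profile depends on $n$. This is the obstruction met in Ref. [13]. A vector supplies two functions, a norm and a direction, and can make both brackets in Equation (9) vanish:

$$
\chi=\sqrt{\psi-\kappa},\qquad V=r\chi,\qquad P=\sqrt{1-\kappa r^2}.\tag{10}
$$

These conditions are compatible because $P^2-V^2=1-r^2\psi=(\nabla r)^2$. They say that the slices orthogonal to $W$ have constant curvature $\kappa$, and that $\Psi=\psi$. For $\kappa=0$ these are the Painlevé–Gullstrand slices.

The required frame exists wherever $\psi>\kappa$ and $dr\neq0$. Indeed, in a chart with $\gamma=-e^{2\delta}(1-r^2\psi)dv^2+2e^\delta dv\,dr$ it is

$$
u=V\partial_r-\frac{e^{-\delta}}{P+V}\,\partial_v,\qquad n=(P+V)\,\partial_r-u.\tag{11}
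$$

On the profile (10) the metric equations become (Appendix B)

$$
\mathcal E_{ab}\equiv-\frac{2h_1}{r}\left(\nabla_a\nabla_br-\gamma_{ab}\Box r\right)-(3h-2\psi h_1)\,\gamma_{ab}=8\pi T_{ab},\tag{12}
$$

where $\Box$ refers to $\gamma_{ab}$ and $h$ is evaluated at $\psi$. The angular equation follows from conservation. Equation (12) is the $D\to4$ limit of the spherical Lovelock equations [2,8]. We have therefore reached the main result.

*Let a spherically symmetric metric have $dr\ne0$, with $\psi>\kappa$ in the domain of $h$. Then the vector (10) solves its field equation, and the metric equations are the $4D$ Lovelock equations (12). This holds for every $h$ and for arbitrary, time-dependent matter.*

Appendix B also proves a converse. Up to total derivatives, the couplings (4) are the only ones in Equation (3) for which the profile (10) always solves the vector equation.

We now assume $h_1>0$ and take a magnetic monopole, $F=q\sin\theta\,d\theta\wedge d\varphi$. It solves the NED equations, with $\mathcal F=q^2/2r^4$ and $T_{ab}=-\mathcal L\gamma_{ab}/4\pi$. The traceless part of Equation (12) gives $\partial_r\delta=0$, so we may set $\delta=0$. The identity

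$$
\left(\mathcal E_{ab}-\gamma_{ab}\mathcal E^c{}_c\right)\nabla^br=r^{-2}\,\nabla_a\!\left(r^3h\right)\tag{13}
$$

integrates the remaining equations. The metric is static, with

$$
f=1-r^2\psi,\qquad h(\psi)=\frac{2m(r)}{r^3},\qquad m(r)=M-\int_r^\infty\!\mathcal L\,\bar r^2\,d\bar r.\tag{14}
$$

Both $M$ and $q$ are integration constants. In terms of a time $T$, defined from the static time by $dt=dT-V\,dr/(Pf)$, and Cartesian coordinates with $|\mathbf x|=r$, the solution is

$$
\begin{aligned}
ds^2&=-f\,dT^2+\frac{2\chi}{P}\,(\mathbf x\cdot d\mathbf x)\,dT+d\mathbf x^2+\frac{\kappa}{P^2}\,(\mathbf x\cdot d\mathbf x)^2,\\
W&=-\frac{\chi}{P}\,\partial_T+\chi^2x^i\partial_i .
\end{aligned}\tag{15}
$$

The determinant of this metric is $-1$. Both fields are therefore exactly as smooth as the function $\chi(|\mathbf x|)$, at the horizons and at the center. Since $W_\mu dx^\mu=\chi P\,dT$, the vector is not a gradient unless $\chi P$ is constant, which explains why the scalar theory misses these solutions.

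Next, we ask whether the profile (10) is forced. Equations (8) are linear and homogeneous in $(Y,Z)$, with determinant $2\mathcal D$, where

$$
\mathcal D=(K-\chi)(\chi r_{un}-V\chi')+(P'+\kappa r)\,\chi'.\tag{16}
$$

Consider a smooth spherical solution, in vacuum or with a monopole, on a connected region where $r>0$, $W$ is timelike, $h_1>0$ and $h_2\neq0$. Suppose that $\mathcal D\neq0$ at some point, and let $\mathcal O$ be the component of $\{\mathcal D\ne0\}$ containing it.

On $\mathcal O$ we have $Y=Z=0$. Since $w\neq0$, this gives Equation (10), up to the orientation of $n$, and hence Equation (14) with some $M$. For that solution $P'=-\kappa r$ and $r_{un}=0$. Equation (7) then gives $K-\chi=r\partial_r\chi$, so that

$$
\mathcal D=-\chi P\,(r\partial_r\chi)^2=-\frac{Pr^2}{\chi\,h_1^2}\left[\frac{d}{dr}\frac{m}{r^3}\right]^2.\tag{17}
$$

If $m/r^3$ has no critical point, continuity and Equation (17) give $\mathcal D\neq0$ on the boundary of $\mathcal O$ as well. Then $\mathcal O$ is open and closed, and is the whole region. In vacuum the condition on $m/r^3$ is automatic, because $\mathcal D\ne0$ requires $M\neq0$. This proves a Birkhoff theorem.

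*Under the stated assumptions, a spherical vacuum solution with $\mathcal D\neq0$ at one point is everywhere locally given by Equations (10) and (14). It is static and carries no vector hair. The same holds with a monopole whenever $m/r^3$ has no critical point.*

We turn to explicit solutions. It is convenient to set $\eta=\psi+\alpha\psi^2$ with $\alpha\geq0$, so that

$$
f=1+\frac{r^2}{2\alpha}\left(1-\sqrt{1+4\alpha\eta}\right),\tag{18}
$$

with the limit understood for $\alpha=0$. The Bardeen Lagrangian with fixed positive couplings $\beta$ and $\lambda$ is

$$
\mathcal L=3\beta\left(\frac{\sqrt{2\lambda^2\mathcal F}}{1+\sqrt{2\lambda^2\mathcal F}}\right)^{5/2},\qquad m=M-M_q+\frac{M_q\,r^3}{(r^2+g^2)^{3/2}},\tag{19}
$$

where $g^2=\lambda|q|$ and $M_q=\beta g^3$. In $4D$ EGB gravity, $h=\eta$, and $\eta$ is unbounded at the center unless $M=M_q$. That single value gives the black hole of Ref. [7].

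To remove the restriction, we take $\kappa=0$ and

$$
h=\frac{\eta}{\left[1-(\ell^2\eta)^{2/3}\right]^{3/2}},\qquad 0<\ell^2\eta<1 .\tag{20}
$$

This is a GB deformation of a Bardeen-type characteristic function (cf. Ref. [18]). In vacuum, Equation (14) becomes $\eta^{-2/3}=\ell^{4/3}+r^2(2M)^{-2/3}$, and hence

$$
f=1+\frac{r^2}{2\alpha}\left(1-\sqrt{1+\frac{8M\alpha}{(r^2+g^2)^{3/2}}}\right),\qquad g^3=2M\ell^2 .\tag{21}
$$

*The metric of Ref. [7] is thus a vacuum solution of the fixed theory (20) for every $M>0$.*

Here $\psi$ is a positive analytic function of $r^2$, so both fields in Equation (15) are real analytic on $\mathbb R^4$. The norm of $W$ decays as $r^{-3/2}$. Since $h_1,h_2>0$, the Birkhoff theorem applies. The Kretschmann scalar,

$$
R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=(\partial_r^2f)^2+4(\partial_rf/r)^2+4\psi^2,
$$

depends on $r$ and $M$ only through $r^3/M$. It is finite at $r=0$ and decays at infinity, so it has a bound independent of the mass.

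With charge, $m(r)$ can be negative near the center, and we need an $h$ that takes all real values. Adapting a function from Ref. [9], we choose

$$
h=\frac{\eta}{\sqrt{1-\ell^4\eta^2}},\qquad 4\alpha<\ell^2,\qquad \kappa=-\frac{2}{\ell^2},\tag{22}
$$

for which Equation (14) gives

$$
\eta=\frac{2m(r)}{\sqrt{r^6+4\ell^4m(r)^2}} .\tag{23}
$$

Since $|\eta|\le\ell^{-2}$, we have $1+4\alpha\eta>0$ and $\psi=2\eta/(1+\sqrt{1+4\alpha\eta})>\kappa$, including at $r=0$. Thus $\chi$ is an analytic function of $\eta$, and it remains to examine $\eta$ at the center.

- For the Lagrangian (19) with $M=M_q$, $\eta=2M/\sqrt{(r^2+g^2)^3+4\ell^4M^2}$ is analytic in $r^2$.
- For $M\ne M_q$, we have $\eta=\pm(\ell^4+r^6/4m^2)^{-1/2}$ near the center, and $r^6/m^2=r^6/(M-M_q)^2+O(r^9)$.
- For the Maxwell field, $\mathcal L=\mathcal F$ and $m=M-q^2/2r$. For $q\neq0$ the same expression for $\eta$ holds, with $r^6/4m^2=r^8/(q^2-2Mr)^2$.

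In each case $\eta$ is a convergent series in $r$ with no odd power below $r^9$.

*In the theory (22), with either electrodynamics, the metric and the vector are of class $C^8$ on $\mathbb R^4$ for all real $M$ and $q$.*

Regular metrics with singular sources are known in quasi-topological gravity [19]. Here too, the monopole field itself remains singular at $r=0$.

For $M\geq M_q$ in Equation (19), or in vacuum with $M>0$, we have $\psi>0$ and may set $\kappa=0$ in Equation (22). If also $\alpha=0$, all the $G_i$ are analytic at $W=0$. Taking $M=M_q$ and $\ell\to0$ returns the solution of Ref. [7].

The main result covers collapse as well. For $\kappa=0$, take $ds^2=-dt^2+(\partial_xr)^2dx^2+r^2d\Omega^2$ with $\partial_tr<0$, comoving dust, and $u=-\partial_t$. Then $P=1$ and $r_{un}=0$, and Equation (12) reduces to

$$
h\!\left(\frac{(\partial_tr)^2}{r^2}\right)=\frac{2m(x)}{r^3},\qquad \partial_xm=4\pi\rho\,r^2\partial_xr .\tag{24}
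$$

In the theory (20), $\psi<\ell^{-2}$, so $r(t,x)\ge r(0,x)e^{-t/\ell}$. No shell reaches the center in finite proper time, although shells may cross. This is the behavior found for homogeneous collapse in Ref. [20].

Finally, horizons occur where $\psi=1/r^2$. For the vacuum solution (21) they are the roots of

$$
2M=r^3h(r^{-2})=\sum_{j\ge0}c_j\,\ell^{4j/3}\,r^3\left(\frac1{r^2}+\frac{\alpha}{r^4}\right)^{1+2j/3},\tag{25}
$$

where $c_j>0$ are the Taylor coefficients of $(1-x)^{-3/2}$. Each term is log-convex in $\ln r$, and the first is strictly convex. The sum is therefore strictly convex in $\ln r$, and it diverges at both ends of its domain. It has a unique minimum $2M_0$, at a radius $r_E$.

There are exactly two horizons $r_\pm$ for $M>M_0$, one degenerate horizon for $M=M_0$, and none for $M<M_0$. For $\alpha=0$ we find $r_E=3^{3/4}\ell$ and $M_0=3^{9/4}\,2^{-5/2}\ell$.

## 3. Black Hole Thermodynamics

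Because the mass no longer appears in the action, it can be varied within one theory. In this section $h$ and $h_1$ are evaluated at $1/r_+^2$. The condition $f(r_+)=0$ gives

$$
M_+=\frac{r_+^3}{2}\,h+\int_{r_+}^\infty\!\mathcal L\,r^2\,dr .\tag{26}
$$

Differentiating Equation (14) gives $r h_1\partial_r\psi=2\mathcal L-3h$. The Hawking temperature $T_+=\partial_rf(r_+)/4\pi$ is then

$$
T_+=\frac{r_+^2\,(3h-2\mathcal L)-2h_1}{4\pi r_+h_1}=\frac{1}{2\pi r_+h_1}\,\frac{\partial M_+}{\partial r_+}.\tag{27}
$$

As in Ref. [7], we define the entropy by integrating the first law. Equation (27) shows that $dM_+=T_+dS_++\Phi_+dq$ holds with

$$
S_+=2\pi\int^{r_+}\! r\,h_1(r^{-2})\,dr,\qquad \Phi_+=\int_{r_+}^\infty\frac{\partial\mathcal L}{\partial q}\,r^2\,dr .\tag{28}
$$

This has the form familiar from Lovelock and quasi-topological gravity [2,9], and it does not depend on the charge. For $h=\psi+\alpha\psi^2$ it reduces to $S_+=\pi r_+^2+4\pi\alpha\ln r_+$, up to a constant, and for $\alpha=0$ to the area law. The entropy of Ref. [7] depends on $g$ because the variation made there changes a coupling of the NED Lagrangian.

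For the vacuum solution (21), Equation (27) becomes

$$
T_+=\frac{1}{4\pi r_+}\left\{\frac{3(r_+^2+\alpha)}{r_+^2+2\alpha}\left[1-\left(\frac{\ell^2(r_+^2+\alpha)}{r_+^4}\right)^{2/3}\right]-2\right\}.\tag{29}
$$

The square bracket equals $r_+^2/(r_+^2+g^2)$, so Equation (29) agrees with the temperature of Ref. [7]. For $\ell\to0$ it gives the $4D$ EGB value, and for $\ell,\alpha\to0$ the Schwarzschild value $1/4\pi r_+$.

The temperature vanishes at $r_E$, is positive for $r_+>r_E$, and tends to zero at infinity. The heat capacity at fixed couplings,

$$
C_+=\frac{\partial M_+/\partial r_+}{\partial T_+/\partial r_+},\tag{30}
$$

is therefore positive near extremality and negative for large black holes. It diverges at the maximum of $T_+$.

## 4. Discussion

We have found a four-dimensional theory with second-order field equations that contains the spherical sector of $4D$ Lovelock gravity, for any characteristic function and any matter. The step that makes spherical horizons possible is to let the regularizing field be a vector that is not a gradient. Its norm is fixed by the Misner–Sharp mass, and it is orthogonal to slices of constant curvature. The Bardeen black hole of $4D$ EGB gravity then needs neither NED nor a tuned mass, and charged black holes can be regular for all values of their parameters.

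Several limits should be kept in mind.

- We have not shown stability under nonspherical perturbations. The vector has no Maxwell-type kinetic term, and $Y$ has a double zero in $V-r\chi$ on our solutions. Strong coupling, which affects the scalar tower [16], may therefore occur here too.
- Solutions with $\mathcal D\equiv0$ are not covered by the Birkhoff theorem, and we have not classified them.
- Regularity refers to the ingoing patch (15). Where $\psi$ reaches the end of the domain of $h$ at $r=0$, the fields are regular but the couplings diverge, so the field equations are imposed for $r>0$. The same happens in the towers of Refs. [9,10]. We have not studied mass inflation at the inner horizon.
- For $\kappa<0$ the vector does not vanish at infinity.

Since the action is defined without any symmetry assumption, rotating solutions and nonspherical perturbations can now be studied in a second-order theory that has these black holes as exact solutions.

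## Appendix A. Spherical Reduction of the Action

We keep the $G_i$ arbitrary and write $\simeq$ for equality up to a divergence. The steps parallel the $3+1$ decomposition of Horndeski theory [21], but we do not assume that $W$ is a gradient.

Let $H=V/r$, $p=P/r$ and $z=1-P^2$, so that $\psi=z/r^2+H^2$. Then $\nabla\cdot u=K+2H$ and $\nabla\cdot n=a+2p$. The matrix $\nabla_\mu W^\nu$ has the double angular eigenvalue $\chi H$, and

$$
\nabla_uW=\dot\chi\,u+\chi a\,n,\qquad \nabla_nW=\chi'u+\chi K\,n .
$$

Consequently,

$$
\begin{aligned}
\sigma_1&=\chi(K+2H)+u\cdot\partial\chi,\\
\sigma_2&=\chi^2(2KH+H^2)+\chi\,\xi_1\cdot\partial\chi,&\quad \xi_1&=(K+2H)u-an,\\
\sigma_3&=\chi^3KH^2+\chi^2\,\xi_2\cdot\partial\chi,&\quad \xi_2&=(2KH+H^2)u-2Han .
\end{aligned}\tag{A1}
$$

The Einstein tensor of the metric (6) has components

$$
\begin{aligned}
&G_{uu}=\psi-\frac{2r_{nn}}{r},\qquad G_{nn}=-\psi-\frac{2r_{uu}}{r},\qquad G_{un}=-\frac{2r_{un}}{r},\\
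&G^\theta{}_\theta=\frac{r_{nn}-r_{uu}}{r}-\dot K-K^2+a'+a^2,
\end{aligned}\tag{A2}
$$

where

$$
\frac{r_{uu}}r=\dot H+H^2-ap,\qquad \frac{r_{nn}}r=\frac{P'}r-KH,\qquad \frac{r_{un}}r=H'+(H-K)p .
$$

We also have

$$
\begin{aligned}
R&=G_{uu}-G_{nn}-2G^\theta{}_\theta,\\
G^{\mu\nu}\nabla_\mu u_\nu&=KG_{nn}-aG_{un}+2HG^\theta{}_\theta,\\
\nabla\cdot\xi_1&=\dot K+2\dot H+(K+2H)^2-a'-a^2-2ap,\\
\nabla\cdot\xi_2&=2H\dot K+2(K+H)\dot H+(K+2H)(2KH+H^2)-2(Ha)'-2Ha(a+2p).
\end{aligned}
$$

Substitution gives two identities in which $a$, $\dot K$ and $\dot H$ cancel:

$$
R-2\nabla\cdot\xi_1=\frac{2z}{r^2}-\frac{4P'}{r}-2(2KH+H^2),\qquad
G^{\mu\nu}\nabla_\mu u_\nu+\nabla\cdot\xi_2=-\frac{Kz}{r^2}+\frac{2HP'}{r}.\tag{A3}
$$

Using $\partial_\chi=\chi\partial_X$, we define

$$
A_1=\chi G_3-\!\int\! G_3\,d\chi,\quad A_2=2(\chi G_{4,\chi}-G_4),\quad B=\!\int\! G_5\,d\chi-\chi G_5,\quad A_3=\chi B_\chi .\tag{A4}
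$$

Note that $B_\chi=-\chi^2G_{5X}$. Integrating the $\partial\chi$ terms of Equation (A1) by parts, and using $\nabla_\mu G^{\mu\nu}=0$, we find

$$
\begin{aligned}
G_3\sigma_1&\simeq A_1(K+2H),\\
G_4R+2G_{4X}\sigma_2&\simeq G_4(R-2\nabla\cdot\xi_1)+2\chi G_{4,\chi}(2KH+H^2),\\
G_5G^{\mu\nu}\nabla_\mu W_\nu-G_{5X}\sigma_3&\simeq-B\left(G^{\mu\nu}\nabla_\mu u_\nu+\nabla\cdot\xi_2\right)+A_3KH^2 .
\end{aligned}
$$

With Equation (A3), this yields $r^2L\simeq U+K\Pi-P'Q$, where

$$
\begin{aligned}
U&=G_2r^2+2A_1rV+A_2V^2+2G_4z,\\
\Pi&=A_1r^2+2A_2rV+A_3V^2+Bz,\\
Q&=4G_4r+2BV .
\end{aligned}\tag{A5}
$$

Regarded as functions of $(r,\chi,V,P)$, these satisfy

$$
\Pi_r=U_V,\qquad \Pi_P=-PQ_V,\qquad U_P=-PQ_r .\tag{A6}
$$

## Appendix B. Field Equations and Uniqueness of the Couplings

On a spherically symmetric configuration the Euler–Lagrange expressions are spherically symmetric tensors. It is therefore enough to consider symmetric variations.

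Let $(e^0,e^1)$ be the coframe dual to $(u,n)$. Then $de^0=-a\,e^0\wedge e^1$, $de^1=K\,e^0\wedge e^1$ and $dr=Ve^0+Pe^1$. The reduced Lagrangian is the two-form

$$
\mathbf L=U\,e^0\wedge e^1+\Pi\,de^1-Q\,e^0\wedge dP .\tag{B1}
$$

Put $Y=\Pi_\chi$ and $Z=Q_\chi/2$. Variation of $\chi$ gives

$$
E_\chi=U_\chi+KY-2P'Z=0 .\tag{B2}
$$

Next, vary $\delta e^A=\sum_B\epsilon_{AB}e^B$ at fixed $r$ and $\chi$. Then $\delta V=-\epsilon_{00}V-\epsilon_{10}P$ and $\delta P=-\epsilon_{01}V-\epsilon_{11}P$. After integration by parts, the coefficients of $\epsilon_{AB}\,e^0\wedge e^1$ are

$$
\begin{aligned}
E_{00}&=U-QP'-V\mathcal V,& E_{01}&=Q\dot P-V\mathcal P,\\
E_{10}&=\Pi'-P\mathcal V,& E_{11}&=U-\dot\Pi-P\mathcal P,
\end{aligned}\tag{B3}
$$

where $\mathcal V=U_V+K\Pi_V-P'Q_V$ and $\mathcal P=U_P+K\Pi_P+Q'+aQ$. Equations (7) and (A6) simplify the mixed components to

$$
E_{10}=\Pi_V\,r_{un}+Y\chi',\qquad E_{01}=4G_4r\,r_{un}-2VZ\chi' .\tag{B4}
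$$

The variation $\epsilon_{01}=\epsilon_{10}$ leaves the metric fixed and boosts $W$, so it gives the second component of the vector equation. Since $\Pi_V+4G_4r=2\chi Z$, that component is

$$
E_{01}+E_{10}=\chi'Y+2(\chi r_{un}-V\chi')Z=0 .\tag{B5}
$$

For the couplings (4), differentiation gives

$$
\begin{aligned}
G_{2,\chi}&=-\chi^3\nu+3\kappa\chi w,& A_{1,\chi}&=\chi^2\nu-\kappa w,& A_{2,\chi}&=-\chi\nu,\\
A_{3,\chi}&=\nu,& G_{4,\chi}&=-\tfrac12\chi w,& B_\chi&=w .
\end{aligned}\tag{B6}
$$

Inserting these in Equation (A5) gives Equation (9), together with $U_\chi=-\chi Y-2\kappa rZ$. Equations (B2) and (B5) then become Equations (8). On the profile (10), $Y=Z=U_\chi=0$, so both are satisfied.

Define $\mathcal E^{\mu\nu}$ by $\delta(\sqrt{-g}L)\simeq-\sqrt{-g}\,\mathcal E^{\mu\nu}\delta g_{\mu\nu}$. When the vector equation holds,

$$
E_{00}=2r^2\mathcal E_{uu},\qquad E_{11}=-2r^2\mathcal E_{nn},\qquad E_{10}=-E_{01}=2r^2\mathcal E_{un}.
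$$

On the profile, Equation (B4) gives $\mathcal E_{un}=-2h_1r_{un}/r$, in agreement with Equation (12).

For the diagonal components, Equation (B3) gives

$$
(VE_{11}-PE_{01})\,e^0+(PE_{00}-VE_{10})\,e^1=U\,dr-V\,d\Pi-PQ\,dP .\tag{B7}
$$

The left side is the one-form $2r^2(\mathcal E_{ab}-\gamma_{ab}\mathcal E^c{}_c)\nabla^br$. By Equation (A5), the right side equals

$$
d\mathcal M-\tfrac13\left(rU_\chi+VY+2zZ\right)d\chi,\qquad
\mathcal M=\tfrac13G_2r^3-A_2rV^2-\tfrac23A_3V^3+2G_4rz .\tag{B8}
$$

On the profile the coefficient of $d\chi$ vanishes. We insert $V=r\chi$ and $z=\kappa r^2$, with

$$
G_2=6(h-\psi h_1)+4\chi^4h_2,\qquad A_2=4\chi^2h_2-2h_1,\qquad A_3=-4\chi h_2,
$$

and obtain $\mathcal M=2r^3h$. Hence $\mathcal E_{ab}$ obeys Equation (13). The tensor in Equation (12) obeys the same relation, as one checks using $(\nabla r)^2=1-r^2\psi$. Since $V$ and $P$ are nonzero, that relation and $\mathcal E_{un}$ determine $\mathcal E_{uu}$ and $\mathcal E_{nn}$. This proves Equation (12).

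When the vector equation holds, diffeomorphism invariance gives $\nabla^\mu\mathcal E_{\mu\nu}=0$, that is,

$$
\nabla^a(r^2\mathcal E_{ab})=2r\,\mathcal E^\theta{}_\theta\,\nabla_br .
$$

The matter stress tensor obeys the same relation. As $dr\neq0$, the angular equation follows from Equation (12).

For the converse, let the $G_i$ be arbitrary. Suppose that the profile (10) solves the vector equation on every spherical metric with $\psi$ in a given interval above $\kappa$. On the profile, $P'=-\kappa r$ and $r_{un}=r\chi'+(\chi-K)P$. Equations (B2) and (B5) therefore read

$$
U_\chi+2\kappa rZ+KY=0,\qquad \chi'Y+2\chi P(\chi-K)Z=0 .\tag{B9}
$$

Take $e^0=N\,dT$ and $e^1=(dr-VN\,dT)/P$, with arbitrary positive functions $N(T,r)$ and $\chi(T,r)$. Then $a=N'/N$ is arbitrary at a given point. By Equation (7), $K$ can thus be varied while $r$, $\chi$ and $\chi'$ are held fixed. Equation (B9) then forces $Y=Z=U_\chi=0$ on the profile.

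Write $G_4=h_1(\Psi)$, which defines $h$ up to a constant. The conditions $Z=0$, $Y=0$ and $U_\chi=0$ determine $G_{5X}$, $G_{3X}$ and $G_{2X}$ in turn, and we have shown that the couplings (4) satisfy them. Additive constants in $G_3$ and $G_5$ multiply divergences, and the constant in $G_2$ is absorbed into $h$. The couplings (4) are therefore the only possibility.

## References

1. D. Lovelock, J. Math. Phys. **12** (1971) 498; **13** (1972) 874.
2. J. T. Wheeler, Nucl. Phys. B **273** (1986) 732; H. Maeda, S. Willison and S. Ray, Class. Quant. Grav. **28** (2011) 165005.
3. D. Glavan and C. Lin, Phys. Rev. Lett. **124** (2020) 081301.
4. R. A. Konoplya and A. Zhidenko, Phys. Rev. D **101** (2020) 084038; A. Casalino, A. Colléaux, M. Rinaldi and S. Vicentini, arXiv:2003.07068.
5. H. Lü and Y. Pang, arXiv:2003.11552; T. Kobayashi, arXiv:2003.12771; P. G. S. Fernandes, P. Carrilho, T. Clifton and D. J. Mulryne, arXiv:2004.08362; R. A. Hennigar, D. Kubizňák, R. B. Mann and C. Pollack, arXiv:2004.09472.
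6. J. M. Bardeen, in *Proceedings of GR5*, Tbilisi (1968); E. Ayón-Beato and A. García, Phys. Lett. B **493** (2000) 149.
7. A. Kumar, R. K. Walia and S. G. Ghosh, Universe **8** (2022) 232, arXiv:2003.13104.
8. G. Kunstatter, H. Maeda and T. Taves, arXiv:1509.06746.
9. P. Bueno, P. A. Cano and R. A. Hennigar, Phys. Lett. B **861** (2025) 139260.
10. P. Bueno, P. A. Cano, R. A. Hennigar and Á. J. Murcia, arXiv:2509.19016; J. Borissova and R. Carballo-Rubio, arXiv:2602.16773; A. Colléaux, arXiv:2608.17158, and his earlier work cited there.
11. P. A. Cano and Á. Murcia, arXiv:2006.15149; E. Babichev, C. Charmousis, A. Cisterna and M. Hassaine, arXiv:2004.00597.
12. G. Alkac, G. D. Ozen and G. Suer, Nucl. Phys. B **985** (2022) 116027.
13. P. G. S. Fernandes, arXiv:2504.07692; the Lagrangians go back to A. Colléaux, arXiv:2010.14174.
14. P. G. S. Fernandes, J. Gou, L. Heisenberg and N. Nussbaumer, arXiv:2511.22798; C. Charmousis, P. G. S. Fernandes and M. Hassaine, arXiv:2504.13084.
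15. A. Eichhorn and P. G. S. Fernandes, arXiv:2508.00686.
16. A. De Felice and S. Tsujikawa, arXiv:2607.08228.
17. L. Heisenberg, JCAP **05** (2014) 015; G. Tasinato, JHEP **04** (2014) 067.
18. R. Tsuda, R. Suzuki and S. Tomizawa, arXiv:2602.16754.
19. P. Bueno, R. A. Hennigar, Á. J. Murcia and A. Vicente-Cano, arXiv:2603.10110.
20. P. Bueno, P. A. Cano, R. A. Hennigar, Á. J. Murcia and A. Vicente-Cano, arXiv:2505.09680.
21. J. Gleyzes, D. Langlois, F. Piazza and F. Vernizzi, JCAP **08** (2013) 025.
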